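\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{subsection}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\bP}{\mathbb P}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\newcommand{\tS}{\widetilde S}
\newcommand{\hS}{\widehat S}
\newcommand{\hY}{\widehat Y}
\newcommand{\tl}{\widetilde\ell}

\begin{document}

\title{Bott vanishing on birational models:\\ cutting the nef cone by rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A smooth projective variety $X$ satisfies Bott vanishing if $H^i(X,\Omega^p_X\otimes L)=0$ for all $i>0$, all $p$ and all ample $L$. Toric varieties have this property, and few other examples are known. We prove that every rationally connected complex variety is birational to a smooth projective variety satisfying Bott vanishing. The same holds for every smooth projective variety of dimension at least three whose space of numerical $1$-cycles is spanned by rational curves. The main step is to show that such a variety has a smooth projective model whose Mori cone is spanned by finitely many disjoint smooth rational curves. Some hypothesis is needed: no variety fibred over a curve of genus at least four satisfies Bott vanishing.
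\end{abstract}

\section{Part I, preliminaries}

\subsection{Bott vanishing and the Euler sheaf}

We work over $\mathbb C$. For a projective variety $X$ we write $N^1(X)$ and $N_1(X)$ for the real spaces of divisors and of $1$-cycles modulo numerical equivalence, and $\NE(X)$ for the Mori cone. Line bundles are written additively, and pull-backs and restrictions of divisors often keep the same name. A sheaf is \emph{acyclic} if its cohomology vanishes in positive degrees. A smooth projective variety $X$ satisfies \emph{Bott vanishing} if $\Omega^p_X(L)$ is acyclic for every $p\geq0$ and every ample $L$.

A subspace $V\subseteq H^1(X,\Omega_X)$ determines a generalized Euler sequence
\begin{equation}\label{euler}
0\to\Omega_X\to\cR\to V\otimes\cO_X\to0 .
\end{equation}
K\k{e}dzierski and Wi\'sniewski \cite{KW} identified $\cR$, for $V$ spanned by a suitable lattice of divisors, with the invariant part of the sheaf of differentials on the characteristic space of the Cox ring. By the following remark, Bott vanishing is a condition on the differential forms of that space in ample degrees.

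\begin{lemma}\label{eulerlemma}
Let $L$ be a line bundle. The sheaves $\Omega_X^p(L)$ are acyclic for all $p$ if and only if the sheaves $(\bigwedge^p\cR)(L)$ are acyclic for all $p$.
\end{lemma}

\begin{proof}
The bundle $\bigwedge^p\cR$ is filtered by sums of copies of the $\Omega_X^{p-i}$. Conversely, take the Koszul resolution of $\bigwedge^{\dim X-p}T_X$ given by the dual of \eqref{euler} and twist it by $K_X$. This is a finite left resolution of $\Omega^p_X$ with terms $\mathrm{Sym}^iV^*\otimes\bigwedge^{p+i+\dim V}\cR$.
\end{proof}

\subsection{Known cases}

The theorem of Jaczewski \cite{Jac}, in the form proved in \cite{KW}, characterizes toric varieties by their Euler sheaf.

\begin{theorem}
Let $X$ be smooth and projective with $H^1(X,\cO_X)=H^2(X,\cO_X)=0$, and let $V=H^1(X,\Omega_X)$. Then $X$ is toric if and only if $\cR$ is a direct sum of line bundles.
\end{theorem}

Bott vanishing is the main cohomological trace of this splitting. It was proved for $\bP^n$ by Bott \cite{Bott}; for toric varieties see \cite{Dan,BTLM,Mus}. It also follows from a lifting of the Frobenius morphism \cite{BTLM} and from the existence of an int-amplified endomorphism \cite{KT}, and it is used as an obstruction to both. So one would like to know how close to toric a variety with Bott vanishing must be.

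Achinger, Witaszek and Zdanowicz \cite{AWZ} asked for a non-toric rationally connected example. Totaro found the quintic del Pezzo surface, as well as many K3 surfaces \cite{T1}, and showed that exactly $37$ Fano threefolds satisfy Bott vanishing \cite{T2}. Torres \cite{Tor} added quotients of $(\bP^1)^n$ by $\mathrm{PGL}_2$. The rationally connected examples in these papers are all rational. For Fano manifolds of Picard number one, only $\bP^n$ is expected to have the property; see \cite{KT,Wang}. We do not address that question here.

In Part II we show that Bott vanishing puts no restriction on the birational type of a rationally connected variety (Theorem \ref{main} and Corollary \ref{rc}). The idea is to find a model on which every ample class is very positive, except along some rational curves, where degree one is enough. If the Mori cone is spanned by disjoint smooth rational curves, this is achieved by blowing up a curve that meets each of them many times. Blow-ups alone cannot produce such a Mori cone, because the cone of a blow-up maps onto the original one. So we first flip some rational curves, in order to confine the nef cone to a narrow polyhedral region.

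Several ingredients are classical. Multisecant lines bound the nef cone of the blow-up of a space curve; see for instance \cite{BL}. Blowing up a rational curve repeatedly until an Atiyah flop appears is familiar from threefold geometry \cite{Reid}. Induction by residue sequences is used in \cite{Mus,T1,T2}.

\subsection{Logarithmic forms}

For a smooth divisor $D$ in a smooth variety there are exact sequences
\begin{gather}
0\to\Omega^p(\log D)(-D)\to\Omega^p\to\Omega^p_D\to0,\label{restr}\\
0\to\Omega^p\to\Omega^p(\log D)\to\Omega^{p-1}_D\to0.\label{resid}
\end{gather}

\begin{lemma}\label{images}
Let $Z\subset W\subset U$ be smooth varieties, where $W$ is a divisor in $U$ and $Z\neq W$. Let $\pi:\widetilde U\to U$ be the blow-up of $Z$, with exceptional divisor $E$, and let $\widetilde W$ be the strict transform of $W$. Put $\cK^p_W=\ker(\Omega^p_W\to\Omega^p_Z)$ and $\cK_W^{-1}=0$.
\begin{enumerate}
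\item The higher direct images of $\Omega^p_{\widetilde U}(\log\widetilde W)$ vanish, and its direct image is an extension of $\cK^{p-1}_W$ by $\Omega^p_U$.
\item $R\pi_*(\Omega_{\widetilde U}(-E))=\cI_Z\otimes\Omega_U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take residues along $E$:
\[
0\to\Omega^p(\log\widetilde W)\to\Omega^p(\log(\widetilde W+E))\to\Omega_E^{p-1}(\log(\widetilde W\cap E))\to0 .
\]
Since $\pi$ is an isomorphism over $U\setminus W$, the derived direct image of the middle term is $\Omega^p_U(\log W)$; see \cite[Thm.~31.1]{MP}. The divisor $\widetilde W\cap E$ is a relative hyperplane in the projective bundle $E\to Z$. On $\bP^c$ the bundle of $1$-forms with logarithmic poles along a hyperplane is $\cO(-1)^{\oplus c}$, and its positive exterior powers have no cohomology. So the derived direct image of the last term is $\Omega_Z^{p-1}$. The induced map $\Omega^p_U(\log W)\to\Omega^{p-1}_Z$ is the residue along $W$ followed by restriction. It is surjective and has the stated kernel.

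(2) Twist $0\to\pi^*\Omega_U\to\Omega_{\widetilde U}\to\Omega_{E/Z}\to0$ by $-E$. Then use $R\pi_*\cO(-E)=\cI_Z$ and $H^*(\bP^c,\Omega(1))=0$.
\end{proof}

\subsection{Surfaces through a curve}\label{surfaces}

The following notation is used in both of our constructions. Let $B$ be a smooth projective variety of dimension $n\geq3$ and put $r=n-2$. Let $\Gamma=\bigcup_{j\in J}\ell_j$ be a finite disjoint union of smooth rational curves, contained in a reduced curve $\Gamma'$ with at worst nodes. Fix a very ample $H_0$ such that $\cI_\Gamma(H_0)$ and $\cI_{\Gamma'}(H_0)$ are globally generated. Let $H=eH_0$ with $e\gg0$, let $S_1,\dots,S_r$ be general members of $|\cI_{\Gamma'}(H)|$, and put
\[
B_0=B,\qquad B_i=S_1\cap\dots\cap S_i,\qquad S=B_r .
\]

\begin{lemma}\label{surface}
Each $B_i$ is smooth and irreducible of codimension $i$. On the surface $S$ we have $\ell_j^2=-a_j$, where $a_j=(K_B+rH)\cdot\ell_j+2>0$. The class $H_0-\sum t_j\ell_j$ is ample on $S$ whenever $0\leq t_j<1$ for all $j$.
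\end{lemma}

\begin{proof}
Suppose $B_i$ is smooth of dimension at least three. By Bertini, $B_{i+1}$ is smooth away from $\Gamma'$. Along the smooth part of $\Gamma'$ the conormal bundle in $B_i$ has rank at least two, so a general section of its twist by $H$ has no zero. At a node, $\Gamma'$ lies in a smooth hypersurface germ, so a general equation has non-zero differential there. Thus $B_{i+1}$ is smooth, and it is connected because it is ample. The value of $a_j$ comes from adjunction.

If $0\leq t_j\leq1$, then $D=(H_0-\Gamma)+\sum(1-t_j)\ell_j$ is nef. Indeed, $H_0-\Gamma$ is globally generated and $D\cdot\ell_j=H_0\cdot\ell_j+t_ja_j>0$. If all $t_j<1$, then $D$ is a positive combination of $H_0$ and a class of the same form.
\end{proof}

Let $Z\subset S$ be a smooth irreducible curve transversal to $\Gamma$. Let $Y\to B$ be its blow-up, with exceptional divisor $E$. The strict transforms $\tS_i\sim H-E$ meet transversally, and $Y_i=\tS_1\cap\dots\cap\tS_i$ is the blow-up of $B_i$ along $Z$. We put $Y_0=Y$. The surface $\tS=Y_r$ is isomorphic to $S$, and $E|_{\tS}=Z$. For the strict transform $\tl_j\subset\tS$ we get
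\begin{equation}\label{conormal}
0\to\cO(k_j)^{\oplus r}\to N^*_{\tl_j/Y}\to\cO(a_j)\to0,\qquad k_j=(Z-H)\cdot\ell_j .
\end{equation}

\begin{lemma}\label{adding}
Let $\cE$ be a vector bundle on $S$ and let $D=P+c\Gamma$ with $c\geq0$. If $\cE(P)$ is acyclic and $H^1(\ell_j,\cE(D)|_{\ell_j})=0$ for all $j$, then $\cE(D)$ is acyclic.
\end{lemma}

\begin{proof}
For $1\leq t\leq c$ the degree of $P+t\Gamma$ on $\ell_j$ is at least that of $D$. Hence $\cE(P+t\Gamma)|_\Gamma$ is acyclic, and we can add $\Gamma$ to $P$ one copy at a time.
\end{proof}

\subsection{Vanishing and contraction theorems}

We use the following three results.
\begin{itemize}
\item \emph{Fujita vanishing} \cite[Thm.~1.4.35]{Laz}. For a coherent sheaf $\mathcal F$ and an ample $H_0$, there is $d_0$ such that $\mathcal F(dH_0+N)$ is acyclic for all $d\geq d_0$ and all nef $N$.
\item \emph{The base point free theorem} \cite[Thm.~3.3]{KM}. On a smooth projective variety, a nef $\mathbb Q$-divisor $L$ is semiample if $L-\varepsilon K$ is ample for some $\varepsilon>0$.
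\item \emph{The Fujiki--Nakano criterion} \cite{FN}. Let $F$ be a divisor in a complex manifold which is a $\bP^1$-bundle over a manifold $T$ and has degree $-1$ on the fibres. Then $F$ is the exceptional divisor of the blow-up of a complex manifold along $T$.
\end{itemize}

\section{Part II, results}

\subsection{Rational curves with a relation}

\begin{lemma}\label{relation}
Let $B$ be smooth and projective of dimension $n\geq3$, with $N_1(B)$ spanned by rational curves. After blowing up smooth centres, there are finitely many pairwise disjoint smooth rational curves $\ell_j$ which span $N_1(B)$ and satisfy a relation $\sum\lambda_j\ell_j\equiv0$ with every $\lambda_j\neq0$.
\end{lemma}

\begin{proof}
Take finitely many rational curves spanning $N_1(B)$, and blow up points until they become smooth and disjoint. Add the strict transform of a general line in each exceptional divisor. This gives a spanning set of disjoint smooth rational curves.

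Blow up all these curves. Each new exceptional divisor is a $\bP^{n-2}$-bundle over $\bP^1$. In it choose three lines in distinct fibres, and three general members of one sufficiently positive family of sections. The chosen curves span $N_1$ and come in numerically equivalent triples. They are disjoint if $n\geq4$, and their union has only nodes if $n=3$.

Finally blow up every node $x$, and add a general line $e_x$ of its exceptional divisor. The resulting curves are smooth, disjoint, and span $N_1$. Two members $C,C'$ of a triple give the relation
\[
\widetilde C+\sum_{x\in C}e_x\equiv\widetilde C'+\sum_{x\in C'}e_x .
\]
A node $x$ lies on only two of the curves, so some triple has members $C\ni x$ and $C'\not\ni x$. Hence every curve of our collection occurs with non-zero coefficient in some relation. A general linear combination of these relations has the required property.
\end{proof}

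\subsection{Preparing a flip}\label{flip}

Let $Y$ be a smooth projective variety of dimension $r+2\geq3$. Let $\tS$ be a surface which is the transversal intersection of linearly equivalent smooth divisors $\tS_1,\dots,\tS_r$. Let $\ell\subset\tS$ be a smooth rational curve, and suppose that
\[
\ell^2=-a,\qquad \tS_i\cdot\ell=-k,\qquad k=qa+1,\qquad a,q\geq2 .
\]
Let $\Sigma$ be the following list of vectors $v=(\alpha_v,\beta_v)$, ordered by increasing slope:
\[
(1,1),\ \dots,\ (1,q),\quad w=(a,aq+1),\quad (a-1,(a-1)q+1),\ \dots,\ (1,q+1).
\]
If we put $(1,0)$ at the beginning and $(0,1)$ at the end, any two consecutive vectors form a basis of $\mathbb Z^2$. The vector $w=(a,k)$ is the sum of its two neighbours $w^-$ and $w^+$. For $u,v\in\Sigma$ put
\[
\mathfrak a_v=\cI_\ell^{\beta_v}+\cI_{\tS}^{\alpha_v},\qquad m_v(u)=\min(\beta_v\alpha_u,\ \alpha_v\beta_u).
\]
Since $\beta_v\leq(q+1)\alpha_v\leq k\alpha_v$, we have
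\begin{equation}\label{mbeta}
m_v(w)\geq\beta_v .
\end{equation}
Let $\mu:\hY\to Y$ be the normalized blow-up of $\prod_{v\in\Sigma}\mathfrak a_v$. It is an isomorphism away from $\ell$. Write $\mathfrak a_v\cO_{\hY}=\cO(-M_v)$, and let $\hS_i$ and $\hS$ be the strict transforms of $\tS_i$ and $\tS$. As $\mathfrak a_v$ restricts to an invertible ideal on $\tS$, we have $\hS\simeq\tS$ and $M_v|_{\hS}=\beta_v\ell$.

\begin{lemma}\label{local}
The variety $\hY$ is smooth, and the following hold.
\begin{enumerate}
\item There is one exceptional prime divisor $F_u$ for each $u\in\Sigma$. We have $M_v=\sum_um_v(u)F_u$ and $\mu^*\tS_i=\hS_i+\sum_u\beta_uF_u$. There are curves $f_v\subset F_v$, contracted by $\mu$, such that $M_v\cdot f_v=-1$ and $M_u\cdot f_v=0$ for $u\neq v$.
\item $F_w\simeq\bP^1\times T$ with $T$ smooth, and $N^1(\hY)\to N^1(F_w)$ is surjective. A curve $h=\bP^1\times\{\mathrm{pt}\}$ maps isomorphically onto $\ell$. It satisfies $F_w\cdot h=-1$ and $F_u\cdot h=0$ for $u\neq w$.
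\item If $C\subset\mu^{-1}(\ell)$ is a curve with $\mu_*C=c\,\ell$, then $-M_v\cdot C\geq c\,m_v(w)$.
\item There are pairwise disjoint smooth rational curves $f'_v\subset F_v$, with $f'_v\equiv f_v$ modulo $h$. The curve $f'_w$ embeds into $T$, and the others do not meet $F_w$. They can be chosen to miss a given point of $F_{(1,1)}$ which lies on no other $F_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Near a point of $\ell$ choose coordinates $t,z,y_1,\dots,y_r$ with $\tS_i=\{y_i=0\}$ and $\ell=\{z=y_1=\dots=y_r=0\}$. Each $\mathfrak a_v$ is monomial in $z$ and the $y_i$. Its order function on the orthant $\langle e_0,\dots,e_r\rangle$ is
\[
\min\bigl(\beta_vx_0,\ \alpha_v\min_{i\geq1}x_i\bigr).
\]
Identify $(\alpha,\beta)$ with $\alpha e_0+\beta(e_1+\dots+e_r)$. Locally $\hY$ is the product of the $t$-disc and the toric variety whose maximal cones are
\[
\langle u,u',e_1,\dots,\widehat{e_i},\dots,e_r\rangle\quad\text{and}\quad\langle(1,q+1),e_1,\dots,e_r\rangle ,
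\]
where $1\leq i\leq r$ and $u,u'$ are consecutive in the list $(1,0),\Sigma$. These cones are unimodular, so $\hY$ is smooth, and the two formulas follow.

Let $Q$ be the strict transform of the threefold $\tS_1\cap\dots\cap\tS_{r-1}$; for $r=1$ this is $\hY$. Locally $Q$ is the product of a disc and the toric surface with rays $(1,0),\Sigma,(0,1)$. Thus the $R_v=F_v\cap Q$ form a chain of ruled surfaces over $\ell$. Let $f_v$ be a fibre of $R_v$. The function $m_u$ on the quadrant bends only along $u$, and its slope changes there by a primitive covector. This gives the stated values of $M_u\cdot f_v$.

(2) If we omit $\mathfrak a_w$ from the product, we get in the same way a smooth variety $Y'$. Since $w=w^-+w^+$, the variety $\hY$ is the blow-up of $Y'$ along $\Lambda=F_{w^-}\cap F_{w^+}$. The local description shows that $\Lambda\to\ell$ is a $\bP^{r-1}$-bundle, and that the strict transforms of the $\tS_i$ cut the coordinate hyperplanes on each fibre. These divisors are linearly equivalent, so they define an isomorphism $\Lambda\simeq\ell\times\bP^{r-1}$.

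On $Y'$ let $h'=\ell\times\{\mathrm{pt}\}$ and $n^\pm=F_{w^\pm}\cdot h'$. The strict transform of $\tS_1$ has degree zero on $h'$, so
\[
n^-\beta_{w^-}+n^+\beta_{w^+}=-k .
\]
Near $\Lambda$ we have $\cI_\ell\cO_{Y'}=\cO(-\sum\alpha_uF_u)$. This ideal is generated by $z$, and the $y_i$ vanish to higher order along $F_{w^+}$. Its restriction to $h'$ is therefore the quotient $N^*_{\ell/\tS}=\cO(a)$ of $N^*_{\ell/Y}$, so
\[
n^-\alpha_{w^-}+n^+\alpha_{w^+}=-a .
\]
Hence $n^-=n^+=-1$. The normal bundle $\cO(F_{w^-})\oplus\cO(F_{w^+})$ of $\Lambda$ is thus the twist by $\cO_\ell(-1)$ of a bundle pulled back from $\bP^{r-1}$. It follows that $F_w=\ell\times T$, where $T$ is a $\bP^1$-bundle over $\bP^{r-1}$, and that the intersection numbers are as stated. The space $N^1(F_w)$ is spanned by the restrictions of $F_w$, of $\hS_1$ and of an ample class on $Y$.

(3) On the normalization of $C$, the line bundle $\cO(-M_v)$ is a quotient of the pull-back from $\ell$ of
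\[
\mathrm{Sym}^{\beta_v}N^*_{\ell/Y}\ \oplus\ \mathrm{Sym}^{\alpha_v}N^*_{\tS/Y}|_\ell .
\]
Here $N^*_{\tS/Y}|_\ell=\cO(k)^{\oplus r}$, and $N^*_{\ell/Y}$ is an extension of $\cO(a)$ by this bundle. As $k\geq a$, every summand of the displayed bundle has degree at least $\min(a\beta_v,k\alpha_v)=m_v(w)$.

(4) For $v=w^\pm$, the section $R_v\cap R_w$ of $R_v$ is one of the curves $h$. Its self-intersection in $R_v$ is $F_w\cdot h=-1$, so $R_v\simeq\mathbb F_1$. Let $f'_v$ be a general member of $|h+f_v|$. It is a smooth rational curve which misses $F_w$ and meets each other $F_u$ in finitely many points. The two curves so obtained are disjoint, because $F_{w^-}\cap F_{w^+}=\emptyset$ on $\hY$. For the remaining $v$, take fibres of the $R_v$ over distinct general points of $\ell$. The last assertion holds since $q\geq2$ gives $w^-\neq(1,1)$.
\end{proof}

Contracting $F_w$ onto $T$ will complete the flip. A class $D-\sum\delta_vM_v$ with all $\delta_v\geq0$ has degree zero on $h$ only if $D\cdot\ell\leq0$. So after the flip, $\ell$ gives an upper bound on nef classes instead of a lower bound.

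\subsection{A model with polyhedral Mori cone}

\begin{theorem}\label{polyhedral}
Let $B$ be a smooth projective variety of dimension at least three such that $N_1(B)$ is spanned by rational curves. Then $B$ is birational to a smooth projective variety $B'$ such that $\NE(B')$ is spanned by finitely many pairwise disjoint smooth rational curves.
\end{theorem}

\begin{proof}
\emph{Step 1: the construction.} We may assume that $B$ contains curves $\ell_j$, $j\in J$, as in Lemma \ref{relation}. Write $J=J^+\sqcup J^-$ according to the sign of $\lambda_j$. Both parts are non-empty, as $B$ is projective. The relation and the spanning property give, for $\xi\in N^1(B)$,
\begin{equation}\label{recession}
\xi\cdot\ell_j\geq0\ \ (j\in J^+),\qquad \xi\cdot\ell_j\leq0\ \ (j\in J^-)\qquad\Longrightarrow\qquad\xi=0 .
\end{equation}

For each $j$ let $C_j$ be a general complete intersection curve through one point of $\ell_j$. Apply Section \ref{surfaces} to $\Gamma=\bigcup\ell_j$ and $\Gamma'=\Gamma\cup\bigcup C_j$, with $e$ so large that $a_j>H_0\cdot\ell_j$ for all $j$. Put
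\[
c_j=-1\ \ (j\in J^+),\qquad c_j=H\cdot\ell_j+1\ \ (j\in J^-),\qquad\Theta=\sum c_jC_j .
\]
On $S$ we have $\Theta\cdot\ell_j=c_j$. By \eqref{recession}, the polyhedron
\[
\Pi=\{\xi\in N^1(B):\ \xi\cdot\ell_j\geq c_j\ (j\in J^+),\quad\xi\cdot\ell_j\leq c_j+1\ (j\in J^-)\}
\]
is bounded. All these data are now fixed.

Let $d$ be a large multiple of $2\prod a_j$, and put $q_j=d\,H_0\cdot\ell_j/a_j$. By Lemma \ref{surface}, the linear system
\[
\Bigl|\tfrac d2H_0-\sum\tfrac{q_j}2\ell_j+\Theta\Bigr|
\]
on $S$ is very ample. Let $Z$ be a general member and let $Y$ be the blow-up of $B$ along $Z$. Then
\[
Z\cdot\ell_j=d\,H_0\cdot\ell_j+c_j .
\]
For $j\in J^-$ this gives $k_j=q_ja_j+1$ in \eqref{conormal}. So we can perform the modification of Section \ref{flip} along each of the disjoint curves $\tl_j$, $j\in J^-$. Call the result $\mu:\hY\to Y$, and add an index $j$ to the notation of that section.

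For $j\in J^-$ choose a fibre $\bP^r$ of $E$ over a point of $Z\cap\ell_j$. Let $g_j\subset\hY$ be the strict transform of a general line in it through the point where it meets $\tl_j$. In local coordinates as in Lemma \ref{local}, this fibre is $\{t=z=0\}$. Hence $M_{j,v}\cdot g_j=\alpha_v$, and $g_j$ meets the exceptional locus of $\mu$ in one point, which lies on $F_{j,(1,1)}$ only.

Let $\cL$ be the collection of the curves $\tl_j$ for $j\in J^+$, and of the curves $g_j$ and $f_{j,v}$ for $j\in J^-$ and $v\in\Sigma_j$. Every class in $N^1(\hY)$ can be written as
\[
L=A-bE-\sum_{j\in J^-}\sum_{v\in\Sigma_j}\delta_{j,v}M_{j,v},\qquad A\in N^1(B).
\]
By Lemma \ref{local},
\begin{equation}\label{degrees}
\begin{aligned}
L\cdot f_{j,v}&=\delta_{j,v},\qquad\qquad L\cdot g_j=b-\textstyle\sum_v\delta_{j,v}\alpha_v,\\
L\cdot\tl_j&=(A-bZ)\cdot\ell_j&&(j\in J^+),\\
L\cdot h_j&=(A-bZ)\cdot\ell_j+\textstyle\sum_v\delta_{j,v}m_v(w_j)&&(j\in J^-).
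\end{aligned}
\end{equation}

\emph{Step 2: a criterion for nefness.} We claim that for $d$ large enough the following holds:
\begin{equation}\label{criterion}
\text{if $L\geq0$ on $\cL$ and $0\leq L\cdot h_j\leq b$ for all $j\in J^-$, then $L$ is nef.}
\end{equation}
The hypothesis gives $\delta_{j,v}\geq0$ and $\sum_v\delta_{j,v}\alpha_v\leq b$. If $b=0$, then all $\delta_{j,v}$ vanish, and $A=0$ by \eqref{recession}. So assume $b=1$ and write $A=dH_0+\xi$. Then $(A-Z)\cdot\ell_j=\xi\cdot\ell_j-c_j$, and \eqref{degrees} shows that $\xi\in\Pi$. Together with \eqref{mbeta} it also shows that
\begin{equation}\label{bounded}
\sum_v\delta_{j,v}\beta_v\ \leq\ \sum_v\delta_{j,v}m_v(w_j)\ \leq\ 1+c_j-\xi\cdot\ell_j\ \leq\ \kappa ,
\end{equation}
with a constant $\kappa$ independent of $d$ and $L$. We take $d$ so large that all $q_j\geq2\kappa$, and that for all $\xi\in\Pi$ the class $dH_0+\xi-H$ is ample on $B$ and the class $\frac d2H_0+\xi-\Theta$ is ample on $S$. Let $C\subset\hY$ be an irreducible curve. There are three cases.

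Suppose $C\subset\mu^{-1}(\tl_j)$ for some $j\in J^-$, with $\mu_*C=c\,\tl_j$. Then Lemma \ref{local}(3) gives $L\cdot C\geq c\,(L\cdot h_j)\geq0$.

Suppose $C$ lies neither in the exceptional locus of $\mu$ nor in $\hS$. Choose $i$ with $C\not\subset\hS_i$. Since $\tS_i\sim H-E$, we have
\[
L\equiv(A-H)+\hS_i+\sum_{j\in J^-}\Bigl(\sum_u\beta_uF_{j,u}-\sum_v\delta_{j,v}M_{j,v}\Bigr).
\]
Each bracket in the last sum is effective, because $m_v(u)\leq\alpha_v\beta_u$ and $\sum_v\delta_{j,v}\alpha_v\leq1$. The class $A-H$ is pulled back from an ample class, so $L\cdot C\geq0$.

Suppose finally that $C\subset\hS\simeq S$. Setting $\delta_{j,v}=0$ for $j\in J^+$, we have
\[
L|_{\hS}=\Bigl(\tfrac d2H_0+\xi-\Theta\Bigr)+\sum_{j\in J}\Bigl(\tfrac{q_j}2-\sum_v\delta_{j,v}\beta_v\Bigr)\ell_j .
\]
The first term is ample, and the second is effective by \eqref{bounded}. So $L\cdot C\geq0$ unless $C$ is one of the $\ell_j$. For $j\in J^+$ that curve belongs to $\cL$, and for $j\in J^-$ it falls under the first case. This proves \eqref{criterion}.

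\emph{Step 3: the contraction.} Let $N\subset N^1(\hY)$ be the subspace of classes which vanish on all $h_j$. It contains a rational class $L_0$ which is positive on $\cL$. Indeed, take $b=1$ and $A=dH_0$, so that $L_0\cdot\tl_j=1$ for $j\in J^+$. For $j\in J^-$ we need positive numbers $\delta_{j,v}$ with
\[
\sum_v\delta_{j,v}m_v(w_j)=c_j,\qquad\sum_v\delta_{j,v}\alpha_v<1 .
\]
The choice $\delta_{j,w_j}=c_j/(a_jk_j)$, with the other $\delta_{j,v}$ zero, satisfies both conditions once $k_j>c_j$. A small perturbation makes all the numbers positive.

By \eqref{criterion}, $L_0$ and all nearby classes in $N$ are nef. Adjunction gives $K_{\hY}\cdot h_j=-1$. So for small $\varepsilon>0$ the class $L_0-\varepsilon K_{\hY}$ satisfies all the inequalities in \eqref{criterion} strictly, and it is ample. Therefore $L_0$ is semiample. Let $\rho:\hY\to B'$ be the associated contraction onto a normal projective variety.

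If $\rho$ contracts a curve $C$, then all classes in $N$ vanish on $C$, so $C\equiv\sum t_jh_j$. Some $t_j$ is positive, and $F_{j,w_j}\cdot C=-t_j$ forces $C\subset F_{j,w_j}$. These divisors are disjoint, so the other $t_i$ vanish. By the surjectivity in Lemma \ref{local}(2), $C$ is proportional to $h_j$ on $F_{j,w_j}=\bP^1\times T_j$, so it is a fibre over $T_j$. Thus $\rho$ has the same fibres as the Fujiki--Nakano blow-down of the divisors $F_{j,w_j}$, and $B'$ is smooth.

Now $N^1(B')=N$. By \eqref{criterion}, a class in $N$ is nef if and only if it is non-negative on $\cL$. So the images of the curves in $\cL$ span $\NE(B')$. Replace each $f_{j,v}$ by the curve $f'_{j,v}$ of Lemma \ref{local}(4), chosen to miss $g_j$. The classes on $B'$ are unchanged, and the images are now smooth and pairwise disjoint.
\end{proof}

\subsection{Blowing up a multisecant curve}

\begin{theorem}\label{blowup}
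Let $B$ be a smooth projective variety of dimension at least three such that $\NE(B)$ is spanned by finitely many pairwise disjoint smooth rational curves $\ell_j$. There is a smooth curve $Z\subset B$ whose blow-up $Y$ has the following properties.
\begin{enumerate}
\item $\NE(Y)$ is spanned by finitely many pairwise disjoint smooth rational curves $\ell$, each with $N^*_{\ell/Y}(1)$ nef.
\item If every $N^*_{\ell_j/B}(1)$ is nef, then $Y$ satisfies Bott vanishing.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Section \ref{surfaces} with $\Gamma'=\Gamma=\bigcup\ell_j$. Fix $e$ so large that $a_j\geq10\,H_0\cdot\ell_j$ and, if $r\geq2$, also $a_j\geq H\cdot\ell_j$. Consider the finitely many sheaves
\begin{equation}\label{fixed}
\Omega^p_{B_i},\qquad\ker(\Omega^p_{B_i}\to\Omega^p_S),\qquad\cI_S\otimes\Omega_B,\qquad\Omega_B|_S .
\end{equation}
By Fujita vanishing we can take $d\geq e$ so large that their twists by $dH_0+N$ are acyclic for every nef $N$ on $B$. We also require $dH_0-K_S$ to be ample and $|d(2H_0-\Gamma)|$ to be very ample on $S$; see Lemma \ref{surface}. Let $Z$ be a general member of this system. Then
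\[
Z\cdot\ell_j\ \geq\ 10d\,H_0\cdot\ell_j\ \geq\ 2H\cdot\ell_j .
\]

Let $f$ be a line in a general fibre of $E\to Z$. Suppose that $L=A-bE$ is non-negative on $f$ and on all $\tl_j$. Then $b\geq0$ and $A\cdot\ell_j\geq b\,Z\cdot\ell_j$. Since the $\ell_j$ span $\NE(B)$,
\begin{equation}\label{large}
A-10bd\,H_0\quad\text{is nef on }B .
\end{equation}

(1) Such a class $L$ is nef. Indeed, $L\equiv(A-bH)+b\tS_i$ is non-negative on curves not contained in $\tS$. The restriction $L|_{\tS}=(A-2bdH_0)+bd\,\Gamma$ is non-negative on the curves of $\tS$ other than the $\tl_j$. Hence $f$ and the $\tl_j$ span $\NE(Y)$. They are disjoint. The bundle $N^*_{\tl_j/Y}$ is ample by \eqref{conormal}, and $N_{f/Y}=\cO(1)^{\oplus(r-1)}\oplus\cO\oplus\cO(-1)$.

(2) Let $L=A-bE$ be an ample line bundle, so that $b\geq1$ and $(A-bZ)\cdot\ell_j\geq1$. For integers $0\leq s,c\leq b$ put $P_{s,c}=A-sH-2cdH_0$. On $S$ we have
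\[
A-sH-cZ=P_{s,c}+cd\,\Gamma .
\]
By \eqref{large}, $P_{s,c}-7dH_0$ is nef. So the sheaves \eqref{fixed} become acyclic after twisting by any $P_{s,c}$. Put $L_s=L-s(H-E)=(A-sH)-(b-s)E$.

\emph{Step 1: the sheaves $\Omega_S^p(L_s)$ are acyclic for $0\leq s\leq b-1$.} We have
\[
L_s\cdot\tl_j=(A-bZ)\cdot\ell_j+s(Z-H)\cdot\ell_j\geq1 .
\]
The bundle $\Omega_S|_{\ell_j}$ is an extension of $\cO(-2)$ by $\cO(a_j)$, so all summands of $\Omega^p_S|_{\ell_j}$ have degree at least $-2$. Apply Lemma \ref{adding} with $P=P_{s,b-s}$.

\emph{Step 2: for $0\leq i<r$, the sheaf $\Omega^p_{Y_i}(\log Y_{i+1})(L_b)$ is acyclic, unless $b=p=1$.} The class $L_b=A-bH=P_{b,0}$ comes from $B$. By Lemma \ref{images}(1) it suffices to treat $\cK^{p-1}_{B_{i+1}}(L_b)$. The sheaf $\cK^{p-1}_{B_{i+1}}$ is an extension of $\cK_S^{p-1}$ by one of the sheaves \eqref{fixed}, so it suffices to treat $\cK_S^{p-1}(L_b)$. The non-zero sheaves of this kind are
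\[
\cK_S^0=\cO_S(-Z),\qquad\cK_S^1=\Omega_S(\log Z)(-Z),\qquad\cK^2_S=\Omega^2_S .
\]
The last one is in the list \eqref{fixed}. For the other two put
\[
D=A-bH-Z=(A-bZ)+(b-1)Z-bH,\qquad P=P_{b,1}.
\]
If $b\geq2$ then $D\cdot\ell_j\geq1$, and if $b=1$ then $D\cdot\ell_j\geq1-H\cdot\ell_j$. For $p=1$ we are assuming $b\geq2$, and Lemma \ref{adding} shows that $\cO_S(D)$ is acyclic.

For $p=2$ we apply the same lemma to $\cE=\Omega_S(\log Z)$. The class $P-K_S-Z=(P-2dH_0-K_S)+d\Gamma$ has positive degree on $Z$, so $H^1(Z,\cO_Z(P))=0$. By \eqref{resid}, $\cE(P)$ is acyclic. The bundle $\cE|_{\ell_j}$ is an extension of $\cO(Z\cdot\ell_j-2)$ by $\cO(a_j)$. So $H^1(\ell_j,\cE(D)|_{\ell_j})=0$ provided that
\[
Z\cdot\ell_j\geq H\cdot\ell_j\qquad\text{and}\qquad a_j-H\cdot\ell_j\geq-2 .
\]
The first inequality was noted above. The second holds for $r\geq2$ by the choice of $e$. For $r=1$ its left side equals $\deg N^*_{\ell_j/B}$, which is at least $-2$ by hypothesis.

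\emph{Step 3: conclusion, unless $b=p=1$.} On $Y_i$ the divisor $Y_{i+1}$ has class $H-E$. So \eqref{restr} and \eqref{resid} give exact sequences
\begin{gather*}
0\to\Omega^p_{Y_i}(\log Y_{i+1})(L_{s+1})\to\Omega^p_{Y_i}(L_s)\to\Omega^p_{Y_{i+1}}(L_s)\to0,\\
0\to\Omega^p_{Y_i}(L_s)\to\Omega^p_{Y_i}(\log Y_{i+1})(L_s)\to\Omega^{p-1}_{Y_{i+1}}(L_s)\to0 .
\end{gather*}
Let $b\geq2$. We show by descending induction on $i$ that $\Omega^p_{Y_i}(L_s)$ is acyclic for all $p$ and all $0\leq s\leq b-1$. The case $i=r$ is Step 1. For $i<r$, start from Step 2 and use the two sequences alternately, lowering $s$ from $b-1$ to $0$. The case $i=s=0$ is the assertion for $\Omega^p_Y(L)$. If $b=1$, only the first sequence is needed and $p$ stays fixed, so the argument covers every $p\neq1$.

\emph{Step 4: the case $b=p=1$.} By Lemma \ref{images}(2) we must show that $\cI_Z\otimes\Omega_B(A)$ is acyclic. This sheaf is an extension of $\Omega_B|_S(A-Z)$ by $\cI_S\otimes\Omega_B(A)$, and the latter is acyclic by \eqref{fixed}. The bundle $\Omega_B|_{\ell_j}$ is an extension of $\cO(-2)$ by $N^*_{\ell_j/B}$, so its summands have degree at least $-2$. As $(A-Z)\cdot\ell_j\geq1$, Lemma \ref{adding} with $P=P_{0,1}$ finishes the proof.
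\end{proof}

\subsection{Bott vanishing up to birational equivalence}

\begin{theorem}\label{main}
Let $B$ be a smooth projective variety of dimension at least three such that $N_1(B)$ is spanned by rational curves. Then $B$ is birational to a smooth projective variety $X$ which satisfies Bott vanishing and whose Mori cone is spanned by finitely many disjoint smooth rational curves.
\end{theorem}

\begin{proof}
Pass to the model $B'$ of Theorem \ref{polyhedral} and apply Theorem \ref{blowup} twice. By part (1) of that theorem, the first blow-up satisfies the hypothesis of part (2). So the second blow-up has both of the stated properties.
\end{proof}

\begin{corollary}\label{rc}
Every rationally connected variety is birational to a smooth projective variety satisfying Bott vanishing.
\end{corollary}

\begin{proof}
In dimension at most two the variety is rational, and we take a projective space. In general, $N_1$ of a smooth projective rationally connected variety is spanned by rational curves \cite[IV.3.13]{Kol}. So in higher dimension Theorem \ref{main} applies.
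\end{proof}

Theorem \ref{main} also applies to every smooth projective variety of dimension at least three and Picard number one that contains a rational curve, whatever its Kodaira dimension.

Compare this with Jaczewski's theorem. If the Euler sheaf splits, the variety is toric. By Lemma \ref{eulerlemma} and Corollary \ref{rc}, the vanishing of the higher cohomology of all its exterior powers in all ample degrees is compatible with every rationally connected function field.

\subsection{Fibrations over curves}

We do not know exactly which birational classes contain a variety with Bott vanishing. Abelian varieties show that the hypothesis of Theorem \ref{main} is not necessary. It cannot simply be dropped, however. A map onto a curve of positive genus is a morphism on every smooth model, so the next result excludes whole birational classes.

\begin{proposition}
Let $X$ be a smooth projective variety with a surjective morphism $\varphi$ onto a smooth curve $C$ of genus $g\geq4$. Then $H^1(X,L)\neq0$ for some ample line bundle $L$.
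\end{proposition}

\begin{proof}
Let $F$ be the pull-back of a point and let $A$ be ample. Choose the real number $\tau>0$ for which $N=A-\tau F$ is nef but not ample. By the Campana--Peternell criterion \cite[Thm.~2.3.18]{Laz}, there is a subvariety $W$ of some dimension $d\geq1$ with $N^d\cdot W=0$. It dominates $C$, since $N$ is ample on the fibres. For each integer $k\gg0$ choose an integer $m_k$ with
\[
L_k=kA-m_kF\equiv kN+\varepsilon_kF,\qquad0<\varepsilon_k\leq1 .
\]
These line bundles are ample.

Suppose that $H^1(X,L_k)=0$ for all $k\gg0$. Then $H^1(C,\varphi_*L_k)=0$. By relative Serre vanishing, $\varphi_*L_k\to\varphi_*(L_k|_W)$ is surjective and $L_k|_W$ has no higher direct images. Hence $\chi(W,L_k)\geq0$.

Let $\nu:\widetilde W\to W$ be a resolution. The sheaves $R^i\nu_*\cO_{\widetilde W}$, $i>0$, are supported in codimension at least two. The quotient $\nu_*\cO_{\widetilde W}/\cO_W$ is supported in codimension at least one, and $N$ is nef. Therefore
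\[
\chi(\widetilde W,L_k)\geq-O(k^{d-2}).
\]

Put $\theta=(A^{d-1}\cdot F\cdot W)/(d-1)!>0$. Since $L_k$ is semiample, the bundle $(\varphi\nu)_*(\omega_{\widetilde W/C}\otimes L_k)$ is nef \cite[\S2.5]{Vie}. Its rank is $\theta k^{d-1}+O(k^{d-2})$, and the higher direct images vanish by the relative Kawamata--Viehweg theorem. Riemann--Roch on $C$ gives
\[
\chi(\widetilde W,K_{\widetilde W}+L_k)\geq(g-1)\,\theta k^{d-1}-O(k^{d-2}).
\]

By Riemann--Roch on $\widetilde W$, the sum of these two Euler characteristics is
\[
\frac{2\,L_k^d\cdot W}{d!}+O(k^{d-2})=2\varepsilon_k\theta k^{d-1}+O(k^{d-2}).
\]
Letting $k$ tend to infinity gives $g-1\leq2$, a contradiction.
\end{proof}

\begin{thebibliography}{BTLM}

\bibitem[AWZ]{AWZ} P.~Achinger, J.~Witaszek, M.~Zdanowicz, \emph{Global Frobenius liftability I}, J. Eur. Math. Soc. 23 (2021).

\bibitem[BL]{BL} J.~Blanc, S.~Lamy, \emph{Weak Fano threefolds obtained by blowing-up a space curve and construction of Sarkisov links}, Proc. London Math. Soc. 105 (2012).

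\bibitem[Bo]{Bott} R.~Bott, \emph{Homogeneous vector bundles}, Ann. of Math. 66 (1957).

\bibitem[BTLM]{BTLM} A.~Buch, J.~Thomsen, N.~Lauritzen, V.~Mehta, \emph{The Frobenius morphism on a toric variety}, Tohoku Math. J. 49 (1997).

\bibitem[Da]{Dan} V.~Danilov, \emph{The geometry of toric varieties}, Russian Math. Surveys 33 (1978).

\bibitem[FN]{FN} A.~Fujiki, S.~Nakano, \emph{Supplement to ``On the inverse of monoidal transformation''}, Publ. RIMS 7 (1971/72).

\bibitem[Ja]{Jac} K.~Jaczewski, \emph{Generalized Euler sequence and toric varieties}, Contemp. Math. 162 (1994).

\bibitem[KT]{KT} T.~Kawakami, B.~Totaro, \emph{Endomorphisms of varieties and Bott vanishing}, J. Algebraic Geom. 34 (2025).

\bibitem[KW]{KW} O.~K\k{e}dzierski, J.~A.~Wi\'sniewski, \emph{Differentials of Cox rings: Jaczewski's theorem revisited}, arXiv:1104.0685.

\bibitem[Ko]{Kol} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

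\bibitem[KM]{KM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[La]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Mu]{Mus} M.~Musta\c{t}\u{a}, \emph{Vanishing theorems on toric varieties}, Tohoku Math. J. 54 (2002).

\bibitem[MP]{MP} M.~Musta\c{t}\u{a}, M.~Popa, \emph{Hodge ideals}, Mem. Amer. Math. Soc. 262 (2019).

\bibitem[Re]{Reid} M.~Reid, \emph{Minimal models of canonical $3$-folds}, Adv. Stud. Pure Math. 1 (1983).

\bibitem[Tor]{Tor} S.~Torres, \emph{Bott vanishing using GIT and quantization}, arXiv:2003.10617.

\bibitem[T1]{T1} B.~Totaro, \emph{Bott vanishing for algebraic surfaces}, Trans. Amer. Math. Soc. 373 (2020).

\bibitem[T2]{T2} B.~Totaro, \emph{Bott vanishing for Fano threefolds}, Math. Z. 307 (2024).

\bibitem[Vi]{Vie} E.~Viehweg, \emph{Quasi-projective moduli for polarized manifolds}, Springer, 1995.

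\bibitem[Wa]{Wang} J.~Wang, \emph{Families of smooth Fano fourfolds of Picard rank 1 without Bott vanishing}, arXiv:2606.13466.

\end{thebibliography}

\end{document}
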